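# Subdiffusion with any rational exponent for soliton molecules of the weakly forced cubic-quintic complex Ginzburg-Landau equation in two spatial dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an arbitrarily weak, spatially uniform, deterministic forcing can make a bound state of three dissipative solitons subdiffuse for all time. With suitably tuned forcing, every rational exponent $0<\alpha<1$ occurs on an open set of initial conditions. We derive the two-time mean squared displacement and the resulting weak ergodicity breaking. The result applies to every stable, nondegenerate soliton of the two-dimensional cubic-quintic complex Ginzburg-Landau equation, and we prove that such solitons exist for an open set of coefficients.

---

Localized structures sustained by gain and loss, known as dissipative solitons, appear in lasers, convection and reaction-diffusion media [1]. Most of them rest or drift steadily. A few wander, although no noise acts on them. A well-studied case is the exploding soliton of the two-dimensional cubic-quintic complex Ginzburg-Landau equation (CQGLE) [2].

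Such wandering is subdiffusive when the mean squared displacement (MSD) grows like $t^\alpha$ with $\alpha<1$. In the standard model, the continuous-time random walk (CTRW) with infinite mean waiting time, ensemble and time averages of the MSD also disagree. This is called weak ergodicity breaking [3,4].

Cisternas, Descalzi, Albers and Radons reported both effects in simulations of exploding solitons, with $\alpha\approx0.75$ [5]. Later work found narrow parameter windows fitted by $\alpha=3/4$ and $\alpha=1/2$ [6], and described one-dimensional walks by hidden Markov models [7]. This evidence comes from finite runs, which cannot separate an asymptotic law from a long crossover.

On the analytical side, Turaev and Zelik proved that a weak term breaking the phase symmetry of the one-dimensional CQGLE produces chaotic, wandering soliton pairs [8]. Their solutions lie on a hyperbolic set that is not shown to attract. Gottwald and Melbourne studied how Euclidean symmetry converts a given internal dynamics into normal or superdiffusive drift [9]. To our knowledge, no subdiffusive law has been derived for a localized solution of a Ginzburg-Landau equation.

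Following the strategy of Ref. [8], we add a weak resonant forcing to the CQGLE in the plane:

$$
\partial_tA=\mu A+\beta|A|^2A+\gamma|A|^4A+D\nabla^2A+e^{i\omega t}P(e^{-i\omega t}A). \tag{1}
$$

Here $\mu<0$, the coefficients $\beta,\gamma,D$ are complex, $\operatorname{Re}D>0$, and $P(z)$ is a polynomial in $z$ and $\bar z$. The frequency $\omega$ is that of a soliton $e^{i\omega t}U(|\boldsymbol x|)$ of the unforced equation. Eq. (1) is homogeneous and isotropic, and it is autonomous for $e^{-i\omega t}A$.

Let $\kappa^2=(i\omega-\mu)/D$ with $\operatorname{Re}\kappa>0$. Let $\psi_0$ and $\psi_1$ be the adjoint neutral modes dual to $iU$ and $-\partial_xU$ under the pairing $\operatorname{Re}\int\psi v$. In terms of Bessel functions, the tails are

$$
U\simeq c_UK_0(\kappa r),\qquad \psi_0\simeq c_0K_0(\kappa r),\qquad \psi_1\simeq c_1K_1(\kappa r)\,x/r .
$$

We call the soliton *regular* if two conditions hold.

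* It is linearly stable: zero is an eigenvalue of algebraic multiplicity three, and the rest of the spectrum lies strictly in the left half-plane.
* It is nondegenerate: $U$ has no zeros, and neither $\kappa$ nor $c_0/c_1$ is real.

Appendix D proves that regular solitons exist for an open set of coefficients, with the same signs as in Ref. [5].

In this Letter we prove the following statement about the center of mass $\boldsymbol r(t)$ of $|A|^2$. Initial conditions are measured in the norm $\sup|A|+[\int(1+|\boldsymbol x|)|A|^2]^{1/2}$.

**Theorem.** *Let $U$ be regular and let $\alpha\in(0,1)$ be rational. There are polynomials $P$ of bounded degree, with arbitrarily small coefficients and no terms of degree below seven, for which Eq. (1) has the following properties. There are an open set $\mathcal U$ of initial conditions, a phase variable $s$ mapping $\mathcal U$ onto $\mathbb R/\mathbb Z$, and a constant $D_\alpha>0$ such that:*

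*(i) Every solution starting in $\mathcal U$ stays close to a sum of three solitons at bounded mutual distances.*

*(ii) For every ensemble in $\mathcal U$ in which $s$ is uniformly distributed,*

$$
\langle\|\boldsymbol r(t_2)-\boldsymbol r(t_1)\|^2\rangle=D_\alpha\,(t_2^\alpha-t_1^\alpha)+o(t_2^\alpha) \tag{2}
$$

*as $t_2\to\infty$, uniformly in $0\le t_1\le t_2$.*

*(iii) If $s$ has a density between $w_-$ and $w_+$, the left side of Eq. (2) lies between $w_-$ and $w_+$ times the leading term, up to $o(t_2^\alpha)$. For $\alpha<1/2$, Eq. (2) holds unchanged for every continuous density.*

The variable $s$ is a smooth coordinate on an attracting manifold. Nothing is assumed about the distribution of the other degrees of freedom, so the exponent is a property of the equation and is not built into the ensemble.

We start from the center-manifold theorem of Zelik and Mielke [10] (see Refs. [8,11] for its use in the CQGLE). Take three solitons with positions $p_j\in\mathbb C$, phases $\phi_j$ and distances $r_{jk}>L-1$. Let $P$ have bounded degree and coefficients $O(L^Ce^{-L\operatorname{Re}\kappa})$. For large $L$ there is an invariant manifold of localized solutions close to these sums, and it respects the Euclidean symmetry. While the distances stay large, nearby solutions converge exponentially to solutions on it. Its flow is

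$$
\begin{aligned}
\dot p_j&=\sum_{k\ne j}f_{jk}\frac{p_k-p_j}{r_{jk}},\qquad f_{jk}=\operatorname{Re}\big[aK_1(\kappa r_{jk})e^{i(\phi_k-\phi_j)}\big],\\
\dot\phi_j&=F(\phi_j)+\sum_{k\ne j}\operatorname{Re}\big[bK_0(\kappa r_{jk})e^{i(\phi_k-\phi_j)}\big],
\end{aligned} \tag{3}
$$

where

$$
a=2\pi Dc_Uc_1,\qquad b=2\pi Dc_Uc_0,\qquad F(\phi)=\operatorname{Re}\int\psi_0e^{-i\phi}P(e^{i\phi}U).
$$

The errors depend continuously on $P$ and are exponentially smaller than $e^{-L\operatorname{Re}\kappa}$, with any fixed number of derivatives. Below, closeness of vector fields always includes a fixed large number of derivatives.

We place the solitons at the corner and the two ends of a right angle with arms of length $L$. The forcing locks their phases so that the molecule rotates. Let $\theta$ be its orientation and $p_0$ its corner. Appendix A shows that, for any polynomials $G,H$ and any $\Omega_0>0$, the forcing can be chosen so that the motion reduces, in a slow time $\tau$, to

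$$
X'=Y,\quad Y'=G(X)+H(X)Y+o(1),\quad \theta'=\Omega(X,Y),\quad p_0'=e^{i\theta}V(X,Y). \tag{4}
$$

Here $|\Omega|=\Omega_0+o(1)$, and $o(1)$ refers to $L\to\infty$. Thus the shape of the molecule can imitate any Liénard oscillator.

Choose integers $m\ge4$ and $n$ with

$$
\alpha=1-\frac{m-2}{2n},\qquad q\stackrel{\rm def}{=}\frac{n+1}{m}-\frac12=\frac{\alpha n}{m}\notin\tfrac12\mathbb Z .
$$

This is always possible. Along the solutions of the first equation, $q$ increases strictly to a finite limit, so it eventually avoids $\frac12\mathbb Z$. The exponents $1/2$ and $3/4$ correspond to $(m,n)=(4,2)$ and $(4,4)$.

In Appendix B we tune finitely many coefficients of $G$ and $H$, with all the errors included. The shape dynamics then has a degenerate saddle

$$
X'=Y,\qquad Y'=X^{m-1}+cX^nY+O\big((|X|+|Y|)^{m+n}\big), \tag{5}
$$

and a homoclinic loop that attracts the orbits just inside it. The molecule alternates between long periods of almost rigid rotation, near the saddle, and short bursts around the loop.

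The bursts can be labeled by a smooth coordinate $u$, which tends to infinity at the loop and increases by exactly one per circuit. Let $\mathcal T(u)$ be the time between bursts $u$ and $u+1$, and let $\Theta(u)$ be the angle turned in that time. With $p=1/\alpha-1>0$, Appendix B gives

$$
\mathcal T\sim Cu^p,\qquad \frac{d\mathcal T}{du}=O(u^{p-1}),\qquad \frac{d\Theta}{du}\sim C'u^{p-1},\qquad \frac{d^2\Theta}{du^2}=O(u^{p-2}), \tag{6}
$$

where $C>0$ and $C'\neq0$. Appendix C shows that, up to a bounded total error, $\boldsymbol r$ moves by one jump $e^{i\theta}J(u)$ per burst, with

$$
J(u)\to J_0\ne0,\qquad dJ/du=O(1/u). \tag{7}
$$

We take for $\mathcal U$ a small bounded neighborhood of a segment that crosses these orbits and covers $u_*<u<u_*+2$, with $u_*$ large. Each solution from $\mathcal U$ converges exponentially to one of the orbits, which proves (i). If $u_0$ labels the first burst of that orbit, we set $s=u_0\bmod1$.

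We now compute the *ensemble-averaged* MSD. By Eq. (6), the times of the $k$th burst of two such solutions differ by $O(k^p)$, which amounts to a bounded number of circuits. Hence there is one function $N(t)\sim C''t^\alpha$ such that every solution has reached the label $N(t)+O(1)$ at time $t$. We may take $N\ge u_*+3$. With $u_i=N(t_i)$, the displacement between $t_1$ and $t_2$ is $S+O(1)$, where

$$
S=\sum_{u_1\le u_0+k\le u_2}J(u_0+k)\,e^{i\theta_k},\qquad \theta_{k+1}-\theta_k=\Theta(u_0+k).
$$

This is a curlicue sum [12]. Its modulus depends on the initial condition only through $s$. Expanding the square and joining the unit intervals gives

$$
\int_0^1|S|^2ds=\int_{u_1}^{u_2}|J|^2du+2\operatorname{Re}\sum_{1\le h\le u_2-u_1}\int_{u_1}^{u_2-h}J(u+h)\overline{J(u)}\,e^{i\Theta_h(u)}du, \tag{8}
$$

with $\Theta_h(u)=\sum_{l=0}^{h-1}\Theta(u+l)$.

All terms of $d\Theta_h/du$ have the same sign. With $\sigma=\max(1-p,0)<1$, Eq. (6) therefore implies

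$$
\Big|\frac{d\Theta_h}{du}\Big|\ge \mathrm{const}\cdot h\,u_2^{-\sigma},\qquad \Big|\frac{d^2\Theta_h}{du^2}\Big|\le\frac{\rm const}{u}\Big|\frac{d\Theta_h}{du}\Big| .
$$

One integration by parts, together with Eq. (7), bounds the $h$th integral by $O(u_2^\sigma h^{-1}\log u_2)$. The whole sum is $O(u_2^\sigma\log^2u_2)=o(u_2)$. The first integral is $|J_0|^2(u_2-u_1)+o(u_2)$. This proves (ii), with $D_\alpha=C''|J_0|^2$.

The bounds in (iii) follow because $|S|^2\ge0$. For $\alpha<1/2$ we have $p>1$, so $|d\Theta_h/du|\to\infty$. Insert a factor $e^{2\pi ils}$, with $l\neq0$, into Eq. (8) and discard a bounded number of early jumps. The same integration by parts now makes every contribution $o(u_2)$, including the diagonal one. Uniform approximation of the density by trigonometric polynomials completes the proof.

The *time-averaged* MSD is

$$
\overline{\delta^2(\Delta,T)}\stackrel{\rm def}{=}\frac1{T-\Delta}\int_0^{T-\Delta}\|\boldsymbol r(t+\Delta)-\boldsymbol r(t)\|^2dt .
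$$

Integration of Eq. (2) yields

$$
\big\langle\overline{\delta^2(\Delta,T)}\big\rangle=D_\alpha\frac{T^{1+\alpha}-\Delta^{1+\alpha}-(T-\Delta)^{1+\alpha}}{(1+\alpha)(T-\Delta)}+o(T^\alpha).
$$

Let $T\to\infty$ at fixed small $\Delta/T$. The result is close to $D_\alpha\Delta\,T^{\alpha-1}$, whereas the ensemble-averaged MSD is $D_\alpha\Delta^\alpha$. This is weak ergodicity breaking, with the same ageing law as the subdiffusive CTRW [3].

The mechanism differs from a CTRW. The waiting times grow deterministically, and the rotation during the waits decorrelates the directions of the jumps. We do not claim the Mittag-Leffler scatter discussed in Ref. [5]. A related source of anomalous transport without chaos is repeated passage near stagnation points of steady flows [13].

In summary, every CQGLE with a regular soliton is arbitrarily close to deterministic, homogeneous and isotropic equations in which a localized structure subdiffuses forever, with any prescribed rational exponent. The perturbation involves only terms beyond quintic order. It must, however, be finely tuned, and the resulting motion is slow. Whether the exploding solitons of the unforced equation subdiffuse asymptotically remains open.

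## Appendix A: Reduction of the molecule to a Liénard oscillator

*Every real trigonometric polynomial $F$ is available.* The monomial $P(z)=\lambda z^{l+1}|z|^{2k}$ gives

$$
F=\operatorname{Re}\Big[\lambda e^{il\phi}\int\psi_0U^{l+1}|U|^{2k}\Big].
$$

Suppose the integral vanished for all $k\ge3$. Then $\int\psi_0U^{l+1}|U|^6g(|U|^2)=0$ for every continuous $g$. Each small value of $|U|$ is taken at a single radius in the tail, so $\psi_0$ would vanish there. This contradicts $c_0\ne0$.

*The rotating state.* Conjugating Eq. (1) if necessary, write $\kappa=\kappa_r+i\kappa_i$ with $\kappa_i>0$. Let $L\to\infty$ through values for which $aK_1(\kappa L)$ is positive imaginary, and use its modulus as the unit of rate. Put $\epsilon=1/L$ and $B=ib/a$. Regularity gives $\operatorname{Re}B\ne0$. On a bond of length $L+\rho$, the two interactions in Eq. (3) are, up to $O(\epsilon)$,

$$
e^{-\kappa_r\rho}\sin(\kappa_i\rho-\phi_k+\phi_j)\qquad\text{and}\qquad\operatorname{Re}\big[Be^{-\kappa\rho+i(\phi_k-\phi_j)}\big].
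$$

Write $p_1-p_0=r_1e^{i\theta}$ and $p_2-p_0=ir_2e^{i(\theta+y)}$. The interaction between solitons 1 and 2 is exponentially weaker and joins the error. Then

$$
\begin{aligned}
\dot r_1&=-f_{01}-f_{10}+f_{02}\sin y,& r_1\dot\theta&=-f_{02}\cos y,\\
\dot r_2&=-f_{02}-f_{20}+f_{01}\sin y,& r_2(\dot\theta+\dot y)&=f_{01}\cos y .
\end{aligned} \tag{A1}
$$

Take $r_1=r_2=L$, $y=0$ and phases $\phi^*=(0,\chi,-\chi)$, with $0<|\chi|<\pi/2$. If the values $F(\phi_j^*)$ cancel the phase interactions, this configuration rotates rigidly with $\dot\theta=-\epsilon\sin\chi$.

*Scaling.* With $\eta=\epsilon^2$, set

$$
\phi_j=\phi_j^*+\eta\Phi_j,\qquad r_j=L+\eta\epsilon R_j,\qquad y=\eta\epsilon Z .
$$

Let $F_0,F_1,F_2$ be polynomials of degree at most $d$. By Hermite interpolation at the three distinct phases, choose $F$ so that

$$
F(\phi_j^*+z)=F(\phi_j^*)+d_jz+\eta\epsilon F_j(z/\eta)
$$

through order $z^{d+2}$, with slopes $d_j$ fixed below. The degree of $F$ is independent of $L$, and its coefficients grow at most like a power of $L$. Thus Eq. (3) applies, and its errors remain exponentially small after scaling. We obtain

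$$
\begin{aligned}
\dot R_{1,2}&=-2\kappa_i\cos\chi\,R_{1,2}\pm Z\sin\chi+O(\epsilon),\\
\dot Z&=\cos\chi\,(2\Phi_0-\Phi_1-\Phi_2)+\epsilon[\kappa_i\cos\chi\,(R_1+R_2)+\kappa_r\sin\chi\,(R_1-R_2)]+o(\epsilon),\\
\dot\Phi&=M\Phi-\epsilon\,(b_+R_1+b_-R_2,\ b_-R_1,\ b_+R_2)+\epsilon\,(F_j(\Phi_j))_j+o(\epsilon).
\end{aligned}
$$

Here $b_\pm=\operatorname{Re}(B\kappa e^{\pm i\chi})$. With $a_\pm=-\operatorname{Im}(Be^{\pm i\chi})$, the off-diagonal entries of $M$ tend to

$$
M_{01}=M_{20}=a_+,\qquad M_{02}=M_{10}=a_-,\qquad M_{12}=M_{21}=0 .
$$

The slopes $d_j$ set the diagonal. We choose them so that $Mv=0$ exactly, where $v=(1,2-\delta,\delta)$ and $\delta$ is small with the sign of $a_+$. As $\delta\to0$, the other eigenvalues behave like $-a_+/\delta$ and $-(4a_++a_-)/2$. The left null vector $\ell$, normalized by $\ell\cdot v=1$, tends to $(a_-,2a_+,0)/(4a_++a_-)$.

*Choice of $\chi$.* We require

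$$
a_+\ne0,\qquad 4a_++a_->0,\qquad k_0\stackrel{\rm def}{=}a_-(b_--b_+)-2a_+b_-\ne0 .
$$

Since $4a_++a_-=-5\operatorname{Im}B\cos\chi-3\operatorname{Re}B\sin\chi$, the first two conditions hold near one of $\chi=\pm\pi/2$.

The analytic function $k_0(\chi)$ equals $2\operatorname{Im}B\operatorname{Re}(B\kappa)$ at $0$ and $4\operatorname{Re}B\operatorname{Im}(B\kappa)$ at $\pi/2$. If the second value vanishes, then $B\kappa$ is real, so $B$ is not real and the first value is nonzero. Hence $k_0$ has isolated zeros. We fix an admissible $\chi$, and then $\delta$.

*Slow flow.* At $\epsilon=0$ the scaled system is linear. It has the plane of equilibria

$$
\Phi=vX,\qquad R_{1,2}=\pm Z\tan\chi/(2\kappa_i),
$$

and its other four eigenvalues are stable. It conserves $\ell\cdot\Phi$ and $Z+\tilde\ell\cdot\Phi$, where $\tilde\ell M=-\cos\chi\,(2,-1,-1)$ and $\tilde\ell\cdot v=0$. The vector $\tilde\ell$ exists because $(2,-1,-1)\cdot v=0$. It is independent of $\ell$ because $\ell M=0$.

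By Fenichel's theorem [14], any compact part of the plane persists, and nearby orbits converge exponentially to orbits on it. We differentiate the two conserved quantities in the time $\tau=\epsilon t|\sin\chi|/\Omega_0$:

$$
X'=k_1Z+S_1(X)+o(1),\qquad Z'=k_2Z+S_2(X)+o(1).
$$

The real constants $k_1,k_2$ do not depend on the $F_j$, and $k_1\ne0$ because $k_0\neq0$. The functions $S_1,S_2$ are fixed multiples of $\sum\ell_jF_j(v_jX)$ and $\sum\tilde\ell_jF_j(v_jX)$. Since every $v_j$ is nonzero, they can be any polynomials.

Choose $S_1=\int_0^X(H-k_2)$ and $S_2=(G+k_2S_1)/k_1$, and use $Y=X'$ as a coordinate. This gives Eq. (4), uniformly and continuously over compact families of $G,H$ of bounded degree. Finally, Eq. (A1) gives

$$
\begin{aligned}
\frac V\Omega&=\frac{r_2(1+dy/d\theta)-ir_1e^{iy}}{\cos y}=L(1-i)+\eta\Big(Z+\frac{Z'}{\Omega}+o(1)\Big),\\
k_1Z&=Y+k_2X-\int_0^XH+o(1).
\end{aligned} \tag{A2}
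$$

## Appendix B: Waiting times near the homoclinic loop

Let $G_0=X^{m-1}-X^{m+n}$. The conservative oscillator $X''=G_0(X)$ has a homoclinic orbit $X_h(\tau)>0$. We first study any nearby field of the form (5). The letter $\nu$ denotes a small positive exponent, which may decrease from line to line.

*Passage near the saddle.* Put $\xi=X^m/m$ and $e=\xi-Y^2/2$. For small $X>0$ and $Y^2=O(\xi)$, the variable $Y$ increases, and

$$
\frac{de}{dY}=\Psi(Y,e)=-cY^2(m\xi)^{q-1/2}+O(\xi^{q+1/2+\nu}),\qquad
\frac{d\tau}{dY}=(m\xi)^{1/m-1}\big(1+O(\xi^\nu)\big). \tag{B1}
$$

Each derivative in $e$ lowers these orders in $\xi$ by one.

Let $e(Y;E)$, for $|Y|\le Y_0$, be the solution with turning point $e(0;E)=E\ge0$. The value $E=0$ gives the separatrices. With $\zeta=E+Y^2/2$, integration of Eq. (B1) and its variational equation gives

$$
e=E+O(\zeta^{1+q}),\qquad \partial_Ee=1+O(\zeta^q).
$$

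Let $r$ be the integer with $q<r<q+1$. For $j\le r$, the derivatives $\partial_e^j\Psi=O(\zeta^{q+1/2-j})$ have a majorant that is integrable in $Y$ and independent of $E$. By dominated convergence, $e_\pm(E)=e(\pm Y_0;E)$ are $C^r$ up to $E=0$, and their derivatives depend continuously on the field.

At the next order only one term of the variational equation lacks such a majorant. Variation of constants gives

$$
\frac{e_\pm^{(r+1)}}{e_\pm^{(1)}}=\int_0^{\pm Y_0}\partial_e^{r+1}\Psi\,(\partial_Ee)^r\,dY+O(1)=\pm cC_1E^{q-r}\big(1+O(E^\nu)\big), \tag{B2}
$$

where

$$
C_1=-m^{q-1/2}\prod_{j=0}^r\big(q-\tfrac12-j\big)\int_0^\infty y^2\big(1+\tfrac12y^2\big)^{q-r-3/2}dy .
$$

The integral converges, and $C_1\ne0$ because $2q\notin\mathbb Z$.

*Return map.* The outer part of the loop defines a smooth map $\Gamma$ from the values of $e$ at $Y=Y_0$ to those at $Y=-Y_0$. The next turning point $\Pi(E)$ solves $e_-(\Pi(E))=\Gamma(e_+(E))$. Put $\mathcal D=\Gamma\circ e_+-e_-$, and suppose that

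$$
\mathcal D^{(j)}(0)=0\quad(0\le j\le r),\qquad cC_1<0. \tag{B3}
$$

Then $\Pi$ agrees with the identity through order $r$. Differentiating its defining equation $r+1$ times and using Eq. (B2) gives $\Pi^{(r+1)}=2cC_1E^{q-r}(1+O(E^\nu))$. Integration yields

$$
\Pi(E)=E-C_2E^{1+q}+O(E^{1+q+\nu}),\qquad C_2>0 .
$$

This expansion can be differentiated twice, since $r\ge1$. In particular, the loop exists and attracts from inside.

*Exact tuning.* We now achieve Eqs. (5) and (B3) in spite of the errors in Eq. (4).

First add to the conservative oscillator a damping $\lambda H(X)Y$. Let $H$ be smooth and supported in an interval between the sections and the outer turning point. To first order in $\lambda$, the energy $\mathcal E$ changes in one circuit by

$$
2\lambda\int H(X)\,\big[2\mathcal E+Y_h(X)^2\big]^{1/2}dX,
$$

where $Y_h$ is the upper branch of the loop. Hence the numbers $\partial_\lambda\mathcal D^{(j)}(0)$ are related by an invertible triangular matrix to the integrals $\int HY_h^{1-2j}dX$.

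The functions $Y_h^{1-2j}$ are linearly independent. We can therefore choose $H_0,\dots,H_r$ so that, for the damping $\sum\lambda_jH_j$, the map $\lambda\mapsto(\mathcal D^{(j)}(0))_{j\le r}$ has an invertible derivative at $\lambda=0$. The map vanishes there, because the oscillator is conservative.

Now consider the family

$$
G=G_0+\sum_{j<m+n}g_jX^j,\qquad H=cX^n+\sum_{j<m+n-1}h_jX^j+\sum_j\lambda_jH_j ,
$$

with $(g,h,\lambda)$ in a small ball, and any small continuous perturbation of it. For each perturbed field, set aside the affine Taylor terms of $Y'$ at the origin. Remove the terms divisible by $Y^2$ below degree $m+n$ by Takens' normalization [15]. At each degree, the substitution $X\to X+\varphi(X,Y)$, with $Y$ redefined as $X'$, adds $Y^2\partial_X^2\varphi$ to $Y'$. The resulting change of coordinates depends continuously on the field and is the identity for a Liénard field.

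Collect the remaining deviations from Eq. (5), including the affine ones, into vectors $\hat g,\hat h$. Deleting them leaves a field of the form (5), for which $\mathcal D$ is defined. We obtain a continuous map

$$
(g,h,\lambda)\mapsto\big(\hat g,\ \hat h,\ (\mathcal D^{(j)}(0))_{j\le r}\big).
$$

For $c=0$ and no perturbation, this is the product of the identity with the map of the preceding paragraph. Its Brouwer degree on the ball is $\pm1$. It therefore still has a zero after we make three choices in turn: a small $c$ with $cC_1<0$, close polynomial approximations of the $H_j$, and any sufficiently large $L$.

At that zero, Eqs. (5) and (B3) hold exactly for the flow of Eq. (1). The tuned field can be taken as close to the conservative one as we wish.

*The label $u$.* In the variable $w=E^{-q}/(qC_2)$, the return map is $w\mapsto w+1+\psi(w)$, with $\psi^{(j)}=O(w^{-j-\nu})$ for $j\le2$. Denote its iterates by $w_k$ and use the classical Fatou coordinate [16],

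$$
u(w)=w_*+\lim_{k\to\infty}[w_k(w)-w_k(w_*)].
$$

The product $du/dw=\prod_k[1+\psi^{(1)}(w_k)]$ converges. It gives $du/dw=1+O(w^{-\nu})$ and $d^2u/dw^2=O(w^{-1-\nu})$. Since $w_{k+1}-w_k\to1$, each circuit raises $u$ by exactly one.

By Eq. (B1), the passage lasts $C_3E^{1/m-1/2}(1+O(E^\nu))$, with $C_3>0$. The angle turned has the same expansion multiplied by $\Omega(0,0)\neq0$, because $\Omega=\Omega(0,0)+O(\xi^{1/m})$. Both expansions can be differentiated twice under the integral, using $\partial_E^2e=O(E^{\nu-1})$. The outer part of the loop adds smooth functions of $e_+(E)$.

Substituting $E\sim(qC_2u)^{-1/q}$ gives Eq. (6), with $p=(1/2-1/m)/q=1/\alpha-1$.

## Appendix C: Jumps of the center of mass

*Removal of the circular motion.* Define

$$
z_0=p_0,\quad W_0=V,\qquad z_{j+1}=z_j+ie^{i\theta}W_j/\Omega,\quad W_{j+1}=i(W_j/\Omega)' .
$$

Then $z_j-p_0$ is bounded and $z_j'=e^{i\theta}W_j$. Give $X$ the weight $1/m$ and $Y$ the weight $1/2$. Differentiation along Eq. (5) raises the weighted order of a function by at least $1/2-1/m\ge1/4$. Thus $W_{10}=O(\xi^{5/2})$ and $\partial_eW_{10}=O(\xi^{3/2})$.

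Write the change of $z_{10}$ between the turning points $E$ and $\Pi(E)$ as $e^{i\theta}J$, with $\theta$ taken at the crossing of $Y=Y_0$. Near the saddle we must integrate $e^{i\theta}W_{10}\,d\tau/dY$ over $Y$.

By Eq. (B1), $d\tau/dY=O(\zeta^{-1})$, and the angle measured from the adjacent section has $E$-derivative $O(\zeta^{-3/2})$. The integrand therefore has a bounded $E$-derivative. So $J$ is Lipschitz in $E\geq0$, which gives Eq. (7) except for the inequality $J_0\ne0$.

*The jump does not vanish.* For $j\geq1$, $W_j$ vanishes at the saddle. Hence

$$
J_0=i\int e^{i\theta}\,d(V/\Omega),
$$

integrated along the loop. Let the tuned field tend to the conservative one. The loops converge on bounded time intervals, and the remaining arcs have uniformly small length. Eq. (A2) and integration by parts give

$$
\frac{|J_0|}{\eta}\ \longrightarrow\ \frac{\sqrt{2(k_2^2+\Omega_0^2)}}{|k_1|}\,\Big|\int e^{i\Omega_0\tau}X_h'(\tau)\,d\tau\Big| .
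$$

The function $X_h'$ is real, integrable and not identically zero, so its Fourier transform is nonzero at some $\Omega_0>0$. We fix this $\Omega_0$ before the other choices. Then $J_0\ne0$.

*The center of mass follows $p_0$.* Outside a fixed disk around $p_0(t)$ the field is uniformly small, so the loss $\mu<0$ dominates the nonlinear terms. Let $\varrho=(1+k^2|\boldsymbol x-p_0|^2)^{1/2}$ with $k$ small, so that $|\nabla\varrho|+|\partial_t\varrho|=O(k)$. Multiplying Eq. (1) by $\varrho\bar A$ and using $\operatorname{Re}D>0$ gives

$$
\frac d{dt}\int\varrho|A|^2\le\mu\int\varrho|A|^2+\mathrm{const}.
$$

The mass $\int|A|^2$ is bounded below. Hence $\boldsymbol r-p_0$ is bounded, uniformly on $\mathcal U$.

## Appendix D: Existence of regular solitons

The notation of this appendix is independent of the others. Consider the CQGLE

$$
\partial_tA=(i+\varepsilon)\nabla^2A+i(|A|^2-g|A|^4)A+\varepsilon h(|A|^2)A,\qquad h(z)=-\delta+h_1z-h_2z^2,
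$$

with $0<\varepsilon\ll g\ll\delta\ll1$.

Let $Q$ be the positive radial solution of $\nabla^2Q-Q+Q^3=0$. Put $L_-=1-\nabla^2-Q^2$, $L_+=L_--2Q^2$ and $\Lambda Q=Q+rQ'$. We use the following standard facts [17,18].

* $L_-\ge0$, with kernel spanned by $Q$. The operator $L_+$ has one negative eigenvalue, and its kernel is spanned by $\nabla Q$.
* The linearized Schrödinger flow has an isolated generalized kernel of dimension eight. Its radial part has real components $\Lambda Q,\rho$ and imaginary components $Q,r^2Q$. Here $L_+\Lambda Q=-2Q$, $L_-r^2Q=-4\Lambda Q$ and $L_+\rho=r^2Q$.
* For a nondegenerate ground state whose mass increases with frequency, the generalized kernel has dimension six, and the linearized energy is positive on its spectral complement.

*Existence.* For $\varepsilon=0$ and small $g$, $Q$ continues to ground states $Q_g$ of frequency $\omega\approx1$. By scaling, their mass depends only on $g\omega$. Its derivative at zero is $\langle\Lambda Q,Q^5\rangle=\frac23\int Q^6>0$. So the third fact applies, and $\langle\partial_\omega Q_g,Q_g\rangle$ is positive and of order $g$.

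Define the net gain $\mathcal G(\omega)=\int[Q_g^2h(Q_g^2)-|\nabla Q_g|^2]$, and choose $h_1,h_2$ so that $\mathcal G(1)=0$ and $\mathcal G'(1)=-g^2$. The identities $\int Q^4=2\int Q^2=2\int|\nabla Q|^2$ give

$$
h_1=\tfrac12+\delta+O(g),\qquad h_2=\delta/m_6+O(g),\qquad m_6=\textstyle\int Q^6/\int Q^2 .
$$

The zero of $\mathcal G$ is simple, so Lyapunov-Schmidt reduction yields a soliton $U=Q_g+i\varepsilon U_1+O(\varepsilon^2)$, with $U_1$ real and $\omega=1+O(\varepsilon^2)$.

In real and imaginary parts, its linearization is the Schrödinger one plus $\varepsilon R+O(\varepsilon^2)$, where $R=\operatorname{diag}(R_1,R_2)$. Each $R_j$ is $\nabla^2-\delta$ plus a localized potential. The contributions of $U_1$ cancel in the sum:

$$
S=R_1+R_2=2\nabla^2+2(zh)'\big|_{z=Q_g^2}=2(1-L_-)+2\delta W+O(g),
$$

where $W=-1+2Q^2-3Q^4/m_6$.

Let $L^g=\operatorname{diag}(L_+^g,L_-^g)$ be the linearized energy at $Q_g$. The main step is to show that every internal mode, $L_+^gu=\lambda w$ and $L_-^gw=\lambda u$ with $\lambda>0$, satisfies

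$$
\lambda\langle u,Sw\rangle=\langle L_-^gw,Sw\rangle<0. \tag{D1}
$$

*A spectral gap.* We claim that $L_-$ has no eigenvalue in $(0,1]$.

A Gaussian in the sharp Gagliardo-Nirenberg inequality [17] gives $\int Q^2r\,dr<2$. Together with $\sup f^2\le\frac12\int(f'^2+f^2/r^2)r\,dr$, this excludes nonradial eigenfunctions.

For radial ones put $s=-Q'/Q$, so that $s'=s^2-s/r-1+Q^2$. The operator $\partial_r+s$ maps an eigenfunction with positive eigenvalue to one of $1-\nabla^2+V$, where $V=r^{-2}-Q^2+2s'$. Direct differentiation gives

$$
(rQ^2V)'=-Q^4-Q^2/r^2<0 .
$$

Since $rQ^2V\to0$ at infinity, $V>0$, and the claim follows. Thus $L_-(L_--1)\ge0$, with kernel spanned by $Q$.

*Modes not born from the generalized kernel.* Suppose that (D1) fails for such modes along a sequence with $\delta\to0$ and $g/\delta\to0$. Normalize $\|w\|_{H^2}=1$. Then

$$
\langle L_-w,(L_--1)w\rangle+\delta\langle L_-w,w\rangle\le\delta\langle L_-w,(W+1)w\rangle+O(g).
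$$

The first term tends to zero, so any weak limit of $w$ is a multiple of $Q$. Spectral orthogonality gives $\langle w,\rho\rangle\to0$, whereas $\langle Q,\rho\rangle=\frac12\int r^2Q^2$. Hence $w\to0$ weakly.

Since $W+1$ is localized, division by $\delta$ now gives $\langle L_-w,w\rangle\to0$, and therefore $\|L_-w\|\to0$. This forces $w\to0$ in $H^2$, a contradiction.

*The breathing mode.* For $g>0$, one radial pair of eigenvalues leaves the generalized kernel. The trace of $R$ on the four-dimensional radial spectral subspace is

$$
\frac{\langle u,Sw\rangle}{\langle u,w\rangle}+\frac{\mathcal G'(1)}{\langle\partial_\omega Q_g,Q_g\rangle}.
$$

The second term is $O(g)$, and $\langle u,w\rangle>0$. The trace is continuous in $g$, so it suffices to show that it is negative at $g=0$.

Put $I=\int r^2Q^2$. We have $\langle\Lambda Q,Q\rangle=\langle\Lambda Q,SQ\rangle=0$, $\langle\Lambda Q,r^2Q\rangle=-I$ and $\langle\rho,Q\rangle=I/2$. The trace at $g=0$ is therefore

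$$
\big[\,2\langle\rho,SQ\rangle-\langle\Lambda Q,Sr^2Q\rangle\,\big]/I .
$$

Multiplying the equation for $Q$ by $r^2Q$ and by $r^3Q'$ and adding gives $\|\Lambda Q\|^2=I/2$. Hence the part $2(1-L_-)$ of $S$ contributes zero. Since $Q$ decreases,

$$
\langle\Lambda Q,Wr^2Q\rangle=I-m_6^{-1}\textstyle\int r^2Q^6>0 .
$$

It remains to show that $\langle\rho,WQ\rangle\le0$.

Put $x=-\Lambda Q/Q$ and $y=\rho/Q$. The function $Z=rQ^2x'=r^2(Q'^2-Q^2+Q^4)$ is positive, because $Q'^2-Q^2+Q^4/2$ decreases to zero. So $x$ increases with $r$. The equations for $\Lambda Q$ and $\rho$ show that $\sigma=dy/dx$ obeys

$$
\Big(\frac{Z^2\sigma'}{rQ^4}\Big)'=\frac{4sZ}{Q^2}(\sigma-k),\qquad k=\tfrac12\Big(r^2+\frac rs\Big). \tag{D2}
$$

The function $k$ increases. Indeed, Sturm comparison gives $s<K_1/K_0$, and log-convexity of $K_0$ then gives $s^2-s/r-1<0$. Hence $[r^3(s/r)']'=2r^2s(s^2-s/r-1)<0$, so $s/r$ decreases.

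The bracket on the left of Eq. (D2) vanishes at $r=0$. If it became negative, there would be a point with $\sigma'<0$ and $\sigma<k$, and both inequalities would persist for all larger $r$. This is impossible, since $\sigma\sim r^2/2$ at infinity. Hence $y$ is a convex function of $x$.

With the weight $Q^2$, $W$ is orthogonal to $1$ and to $x$. It is also a concave quadratic in $Q^2$, so it has exactly the sign pattern $(-,+,-)$. Subtract from $y$ its chord through the two zeros of $W$. The difference has the opposite pattern, which gives $\langle\rho,WQ\rangle\le0$. This completes the proof of (D1).

*Stability.* Fix $\delta$ and $g$, and let $\varepsilon\to0$. The essential spectrum has real part at most $-\varepsilon\delta$.

Each of the three Jordan blocks at zero keeps one zero eigenvalue by symmetry, and its other eigenvalue equals its trace. To first order these traces are

$$
\varepsilon\frac{\mathcal G'(1)}{\langle\partial_\omega Q_g,Q_g\rangle}<0,\qquad
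\varepsilon\frac{\langle\partial_jQ_g,Sx_jQ_g\rangle}{\langle\partial_jQ_g,x_jQ_g\rangle}=-2\varepsilon\frac{\int|\nabla Q_g|^2}{\int Q_g^2}<0\quad(j=1,2).
$$

Suppose another eigenvalue had nonnegative real part along a sequence $\varepsilon\to0$, with eigenfunction $\|v\|_{H^2}=1$. The component of $v$ in the generalized kernel is $O(\varepsilon)$. Positivity of the energy on the complement then gives $\operatorname{Re}\langle L^gv,Rv\rangle\ge-O(\varepsilon)$.

The form $-\operatorname{Re}\langle L^gv,Rv\rangle$ is the sum of $\langle(1-\nabla^2)v,(\delta-\nabla^2)v\rangle$ and a weakly continuous form. So $v$ has a weak limit $v_0\ne0$ with $\operatorname{Re}\langle L^gv_0,Rv_0\rangle\ge0$. The eigenvalues are then bounded, and $v_0$ is an internal mode. This contradicts (D1).

*Nondegeneracy.* We have $\operatorname{Im}\kappa^2=\varepsilon(\omega-\delta)/(1+\varepsilon^2)\ne0$.

As $\varepsilon\to0$, $U$ tends to $Q_g$. The adjoint modes tend, up to real factors, to $Q_g$ and $i\partial_xQ_g$, the gradients of mass and momentum. All these functions solve radial equations whose potentials decay exponentially, uniformly in $\varepsilon$. Their ratios to the corresponding Bessel functions therefore converge uniformly on $r\ge1$, to limits bounded away from zero. Hence $U$ has no zeros, and the argument of $c_0/c_1$ tends to $\pm\pi/2$.

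The soliton is thus regular. Regularity persists under small changes of all the coefficients, which gives the open set claimed in the Letter.
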